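\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\DS}{\Delta_{\Sigma}}
\newcommand{\NS}{\nabla^{\Sigma}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{teo}{Theorem}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}

\title{A proof without barriers of the Serrin type existence theorem\\ for graphs of prescribed mean curvature in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alvarez and Sa Earp solved the Dirichlet problem for graphs of prescribed mean curvature $H(x,z)$ in $M\times\R$ under a Serrin condition on the boundary and a lower bound for the Ricci curvature in terms of $H$. We give a short proof of their theorem. The whole $C^1$ estimate comes from examining two explicit functions at an extremum point. No barriers, no comparison of parallel hypersurfaces and no analysis of the cut locus are needed. The height estimate turns out to hold with no assumption on the curvature of the boundary.
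\end{abstract}

\section{Introduction}

Throughout, $M$ is a complete Riemannian manifold of dimension $n\ge2$ and $\Omega\subset M$ is a bounded domain with nonempty boundary. The graph in $M\times\R$ of a function $u$ on $\Ob$ has mean curvature $H(x,z)$ with respect to its upward normal when
\begin{equation}\label{pmc}
\diver\Big(\frac{\nabla u}{W}\Big)=nH(x,u),\qquad W=\sqrt{1+|\nabla u|^2}.
\end{equation}
Expanding the divergence, this reads
\begin{equation}\label{nondiv}
\Delta u-\frac{\nabla^2u(\nabla u,\nabla u)}{W^2}=nH(x,u)\,W .
\end{equation}
We write $\Hc$ for the mean curvature of $\partial\Omega$ with respect to the inner normal.

In Euclidean space, Jenkins and Serrin \cite{JS} determined the domains on which the minimal surface equation is solvable for all boundary data. Serrin then allowed variable $H$.

\begin{teo}[Serrin {\cite[p.~484]{Serrin}}]\label{serrin}
Suppose that $M=\R^n$, that $\partial\Omega$ is $C^2$, and that $H=H(x)\in C^1(\Ob)$ obeys $|\nabla H|\le\frac n{n-1}H^2$. All $C^2$ boundary data are attained by solutions of \eqref{pmc} exactly when $(n-1)\Hc\ge n|H|$ on $\partial\Omega$.
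\end{teo}

Riemannian existence results were obtained by Spruck \cite{Spruck} for constant $H$ and by Dajczer, Hinojosa and de Lira \cite{DHL} for Killing graphs. The subject of this note is the following extension of the existence half of Theorem \ref{serrin}.

\begin{teo}[Main theorem; Alvarez and Sa Earp {\cite[Th.~3]{AS}}]\label{main}
Let $0<\alpha<1$, let $\partial\Omega$ be of class $C^{2,\alpha}$, and let $H\in C^{1,\alpha}(\Ob\times\R)$ with $\partial_zH\ge0$. Assume that
\begin{equation}\label{ricci}
\Ric_x(e,e)\ge n\sup_{z\in\R}|\nabla_xH(x,z)|-\frac{n^2}{n-1}\inf_{z\in\R}H(x,z)^2
\end{equation}
for all $x\in\Omega$ and all unit vectors $e\in T_xM$, and that
\begin{equation}\label{strong}
(n-1)\Hc(y)\ge n\sup_{z\in\R}|H(y,z)|\qquad\text{for all }y\in\partial\Omega .
\end{equation}
Then for each $\varphi\in C^{2,\alpha}(\Ob)$, equation \eqref{pmc} has exactly one solution $u\in C^{2,\alpha}(\Ob)$ with $u=\varphi$ on $\partial\Omega$.
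\end{teo}

The $C^1$ estimate in \cite{AS} has four parts: a Riccati comparison for the hypersurfaces parallel to $\partial\Omega$; a height barrier built from the distance function, with an argument to avoid the cut locus; logarithmic barriers in a collar of the boundary; and a Bernstein computation in normal coordinates. The later extension to Killing graphs \cite{Alvarez} also relies on distance barriers and on that computation. Zhou \cite{Zhou} treats related problems, under other hypotheses, by a blow-up method that uses geometric measure theory.

Here the four parts are replaced by two applications of the first and second derivative tests. Each uses just one of the two curvature hypotheses.
\begin{itemize}
\item The minimum of $\dfrac1W-\dfrac{\varepsilon}{1+\max u-u}$ gives the height estimate, using \eqref{ricci}.
\item The maximum of $\log W+K|u-\varphi|$ gives the boundary and global gradient estimates together, using \eqref{strong}.
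\end{itemize}
Both arguments need the equation only where $|\nabla u|>1$. This matters because the usual deformation $H\mapsto\tau H$ does not preserve \eqref{ricci}. We instead deform the equation only where $|\nabla u|<1$. The general elliptic theory that we quote is the same as in \cite{AS}, and is stated in Section \ref{sec3}.

The methods have a long history. Bounding the height by combining it with the angle function $1/W$ goes back to Serrin \cite{Serrin2}. For constant mean curvature in products this was done by Cheng and Rosenberg \cite{CR} and by Aledo, Espinar and G\'alvez \cite{AEG}; see also Manzano \cite{Manzano}. The last two papers concern $n=2$ and strict inequality in \eqref{ricci}. At interior points our second test function is the familiar one of \cite{CNS,Korevaar,Spruck,AS}. Using the equation and the curvature of $\partial\Omega$ to exclude a boundary maximum is a device of Payne and Philippin \cite{PP}, for constant boundary data. Equations that hold only where the gradient is large were studied, for other purposes, by Imbert and Silvestre \cite{IS}. What appears to be new is the first test function, which allows variable $H$ and equality in \eqref{ricci}, and the way these devices combine with the deformation to prove Theorem \ref{main}.

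\section{The a priori estimates}

In this section $\partial\Omega$ is $C^{2,\alpha}$, $H\in C^{1,\alpha}(\Ob\times\R)$ and $\partial_zH\ge0$. Put $h=nH$. Along a graph, $h$ and its derivatives are evaluated at $(x,u(x))$. Let $R$ be the maximum of $|\Ric(e,e)|$ over unit tangent vectors at points of $\Ob$.

Call $u\in C^{2,\alpha}(\Ob)$ a \emph{steep solution} if it satisfies \eqref{pmc} at every point where $|\nabla u|>1$. By interior regularity \cite[Th.~6.17]{GT}, $u$ is then $C^3$ on $\Omega\cap\{|\nabla u|>1\}$. This notion and all our hypotheses are invariant under the reflection
\begin{equation}\label{reflect}
\big(u,\ \varphi,\ h(x,z)\big)\longmapsto\big(-u,\ -\varphi,\ -h(x,-z)\big).
\end{equation}

We regard functions on $\Ob$ as functions on the graph $\Sigma$ of $u$, whose gradient and Laplacian are $\NS$ and $\DS$. Bars refer to $M\times\R$. Set
\[
N=\frac{\partial_z-\nabla u}{W},\qquad A=-\overline\nabla N,\qquad
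\Theta=\langle N,\partial_z\rangle=\frac1W,\qquad T=\partial_z-\Theta N=\NS u .
\]
Thus $|T|^2=1-\Theta^2$, and \eqref{pmc} says that $\tr A=h$. Since $\partial_z=T+\Theta N$ is parallel,
\begin{equation}\label{first}
\NS\Theta=-AT,\qquad \NS_XT=\Theta AX,\qquad\text{and hence}\quad \DS u=\Theta\tr A .
\end{equation}
We begin with the form of the classical Jacobi equation that both estimates use.

\begin{lema}\label{jacobi}
Let $u$ be a steep solution. On $\Omega\cap\{|\nabla u|>1\}$ we have
\begin{equation}\label{crude}
\DS\Theta\le\Theta\,\big(R+|\nabla_xh|\big).
\end{equation}
If \eqref{ricci} holds, then on the same set
\begin{equation}\label{fine}
\DS\Theta\le\Theta\Big(\frac{h^2}{n-1}-|A|^2+R\,\Theta^2\Big).
\end{equation}
\end{lema}

\begin{proof}
The traced Codazzi equation gives $(\diver_\Sigma A)(T)=T(h)-\overline{\Ric}(T,N)$. Also $\overline{\Ric}(T,N)=-\Theta\,\overline{\Ric}(N,N)$, because $\overline{\Ric}(\partial_z,\cdot)=0$. So by \eqref{first},
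\[
\DS\Theta=-\diver_\Sigma(AT)=-T(h)-\Theta\big(\overline{\Ric}(N,N)+|A|^2\big).
\]
Let $e=\nabla u/|\nabla u|$ and $s=|T|\in(0,1)$. Then $N=\Theta\partial_z-se$ and $T=s^2\partial_z+s\Theta e$. Hence $\overline{\Ric}(N,N)=s^2\Ric(e,e)$, and $\partial_zh\ge0$ gives $T(h)\ge-s\Theta|\nabla_xh|$. Therefore
\[
\frac{\DS\Theta}{\Theta}\le s|\nabla_xh|-s^2\Ric(e,e)-|A|^2,
\]
which implies \eqref{crude}. Under \eqref{ricci} we have $|\nabla_xh|\le\Ric(e,e)+h^2/(n-1)$. Inserting this and using $0\le s-s^2\le1-s^2=\Theta^2$ gives \eqref{fine}.
\end{proof}

\begin{teo}[Height estimate]\label{height}
Assume \eqref{ricci}. Let $h_0=\max_{\Ob}|h(\cdot,0)|$, $\varepsilon=(2+3h_0+R)^{-1}$ and $\delta=\max_{\Ob}\dist(\cdot,\partial\Omega)$. Every steep solution satisfies
\[
\max_{\Ob}|u|\le\max_{\partial\Omega}|u|+e^{1+\delta/\varepsilon}.
\]
\end{teo}

\begin{proof}
Let $c=\max_{\partial\Omega}|u|$ and $m=\max_{\Ob}u$. By \eqref{reflect} it suffices to bound $m$, and we may assume $m>c$. Put
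\[
r=\frac1{m+1-u}\in(0,1],\qquad r_0=\frac1{m+1-c}.
\]
We claim that
\begin{equation}\label{angle}
\Theta\ge\varepsilon(r-r_0)\quad\text{on }\Ob .
\end{equation}

If not, $\Theta-\varepsilon(r-r_0)$ has a negative minimum, and we work at a point where it is attained. There $r>r_0$, that is, $u>c\ge0$. So the point lies in $\Omega$, and $h\ge-h_0$ by monotonicity. Moreover $\Theta<\varepsilon r\le\frac12$, so that $|\nabla u|>1$ and $|T|^2>\frac34$.

The first derivative test and \eqref{first} give $AT=-\varepsilon r^2T$. Thus $-\varepsilon r^2$ is a principal curvature, and the other $n-1$ add up to $h+\varepsilon r^2$. By the Cauchy--Schwarz inequality,
\[
|A|^2\ge\frac{(h+\varepsilon r^2)^2}{n-1}\ge\frac{h^2}{n-1}-2h_0\varepsilon r^2 .
\]
Now \eqref{fine}, \eqref{first} and $\Theta<\varepsilon r$ yield
\[
\DS\Theta\le\Theta\,(2h_0\varepsilon r^2+R\Theta^2)\le(2h_0+R)\varepsilon^2r^3,
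\qquad
\DS r=2r^3|T|^2+r^2h\Theta\ge(1-h_0\varepsilon)r^3 .
\]
Hence $\DS(\Theta-\varepsilon r)\le\varepsilon r^3\big((3h_0+R)\varepsilon-1\big)<0$, which is impossible at a minimum. This proves \eqref{angle}.

Follow a shortest path from a maximum point of $u$ to $\partial\Omega$, stopping when $u$ first equals $c$. This path has length at most $\delta$, and along it $0\le\varepsilon(r-r_0)|\nabla u|\le\Theta|\nabla u|\le1$. Integrating,
\[
\frac\delta\varepsilon\ge\int_c^m\Big(\frac1{m+1-z}-r_0\Big)\,dz\ge\log(m+1-c)-1 .\qedhere
\]
\end{proof}

\begin{obs}
The curvature of $\partial\Omega$ played no role. The exponential dependence on $\delta$ cannot be avoided. On a disc of radius $\delta$ in $\mathbb H^2$, with $\rho$ the distance to the centre, $u=2\cosh(\rho/2)-2\cosh(\delta/2)$ solves \eqref{pmc} with $H=\frac12$ and zero boundary values, and equality holds in \eqref{ricci}.
\end{obs}

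\begin{teo}[Gradient estimate]\label{gradient}
Let $\varphi\in C^2(\Ob)$ satisfy $(n-1)\Hc(y)\ge|h(y,\varphi(y))|$ for all $y\in\partial\Omega$. Let $u$ be a steep solution with $u=\varphi$ on $\partial\Omega$, and suppose that $\|u\|_{C^0},\|\varphi\|_{C^2}\le\Lambda$. Then $\max_{\Ob}|\nabla u|$ is bounded in terms of $\Omega$, $H$ and $\Lambda$.
\end{teo}

\begin{proof}
Put $v=u-\varphi$ and $\ell=\max_{\Ob}|\nabla\varphi|$. For $K\ge1$, let $x_0$ be a maximum point in $\Ob$ of
\[
P=\log W+K|v| .
\]
Below, $C$ denotes constants that depend only on $\Omega$, $H$ and $\Lambda$. We show that if
\begin{equation}\label{large}
|\nabla u(x_0)|>2+3\ell,
\end{equation}
then $K\le C$. For a fixed larger $K$, therefore, \eqref{large} fails. Then $\log W\le P(x_0)\le\log(3+3\ell)+2K\Lambda$ on $\Ob$, which proves the theorem. So assume \eqref{large}. All computations are at $x_0$.

\medskip
\noindent\emph{Case 1: $x_0\in\Omega$.} By \eqref{reflect} we may assume $v(x_0)\ge0$. Then $\log W+Kv$ also has a maximum at $x_0$, so $\NS\log W=-K\NS v$ and
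\[
0\ge\DS(\log W+Kv)=-\frac{\DS\Theta}{\Theta}+K^2|\NS v|^2+K\DS v .
\]
By \eqref{crude}, $\DS\Theta/\Theta\le C$. Since $v$ is the restriction to $\Sigma$ of $f=z-\varphi(x)$, we have $|\DS v|=|\tr_\Sigma\overline\nabla{}^2f+h\,N(f)|\le C$. Differentiating $v$ along the unit vector $T/|T|$ gives
\[
|\NS v|\ge\frac{\langle\nabla v,\nabla u\rangle}{W|\nabla u|}\ge\frac{|\nabla u|-\ell}{1+|\nabla u|}\ge\frac12 .
\]
Thus $K^2/4\le C+CK$, and $K\le C$.

\medskip
\noindent\emph{Case 2: $x_0\in\partial\Omega$.} Let $\nu$ be the inner unit normal. As $v=0$ on $\partial\Omega$, we can write
\[
\nabla v=p\,\nu,\qquad\nabla u=q\,\nu+\xi,\qquad\text{with }\xi\perp\nu,\quad|\xi|\le\ell,\quad|p-q|\le\ell .
\]
By \eqref{reflect} we may assume $q\ge0$. Then \eqref{large} gives $q\ge2+2\ell$, so $q/2\le p\le2q$. Also $W\le1+q+\ell\le p+C$.

Since $v(x_0)=0$, the function $\log W+Kv$ again has a maximum at $x_0$, so its gradient is a nonpositive multiple of $\nu$. With $S=\nabla^2u$, this says that
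\[
\frac{S(\nabla u,\cdot)}{W^2}=d\log W=-\lambda\langle\nu,\cdot\rangle\qquad\text{for some }\lambda\ge Kp\ge\frac{Kq}2 .
\]
In particular $S(\nabla u,\xi)=0$ and $S(\nabla u,\nabla u)=-\lambda qW^2$. From $q\nu=\nabla u-\xi$ we get
\[
q^2S(\nu,\nu)=S(\xi,\xi)-\lambda qW^2 .
\]
Write $\tr_\partial$ for the trace over $T_{x_0}\partial\Omega$. Since $W^2-q^2\ge1$, equation \eqref{nondiv} becomes
\begin{equation}\label{bdry}
hW=\tr_\partial S+S(\nu,\nu)+\lambda q
=\tr_\partial S+\frac{S(\xi,\xi)}{q^2}-\frac\lambda q\,(W^2-q^2)
\le\tr_\partial S+\frac{S(\xi,\xi)}{q^2}-\frac K2 .
\end{equation}

Differentiating $v=0$ twice along $\partial\Omega$ gives $S=\nabla^2\varphi-p\,\II$ on $T_{x_0}\partial\Omega$, where $\II(X,Y)=\langle\nabla_XY,\nu\rangle$ has trace $(n-1)\Hc\ge|h|$. Hence $\tr_\partial S\le C-|h|p$ and $|S(\xi,\xi)|\le Cq\le Cq^2$. Now \eqref{bdry} gives
\[
\frac K2\le C+|h|\,(W-p)\le C .\qedhere
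\]
\end{proof}

\section{Proof of the existence theorem}\label{sec3}

We use three standard facts. The first two are stated in \cite{GT} for Euclidean domains. They carry over to $\Ob$ in the usual way, by finitely many charts and the strong maximum principle.
\begin{itemize}
\item[(F1)] \emph{Linear theory} \cite[Ths.~6.6, 6.14]{GT}. Let $0<\beta\le\alpha$. A uniformly elliptic equation $a^{ij}\nabla^2_{ij}f+b^i\nabla_if=g$ with $a,b,g\in C^{0,\beta}(\Ob)$ has a unique solution $f\in C^{2,\beta}(\Ob)$ with given $C^{2,\beta}$ boundary values. Its norm is bounded in terms of $\Omega$, $\beta$, the ellipticity constant and the norms of the data.
\item[(F2)] \emph{H\"older estimate for the gradient} \cite[Th.~13.2]{GT}. Let $u,\psi\in C^2(\Ob)$ agree on $\partial\Omega$, and let $\|u\|_{C^1}$, $\|\psi\|_{C^2}$ and $\sup|\diver(\nabla u/W)|$ be at most $\Lambda$. Then $\|u\|_{C^{1,\beta}}\le C$, where $\beta\in(0,\alpha]$ and $C$ depend only on $\Omega$, $\alpha$ and $\Lambda$.
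\item[(F3)] \emph{Leray--Schauder theorem} \cite[Th.~11.3]{GT}. A continuous compact map $\mathcal T$ of a Banach space into itself has a fixed point if the solutions of $u=\tau\mathcal Tu$, $0\le\tau\le1$, form a bounded set.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
Write $t^+=\max\{t,0\}$. For $\tau\in[0,1]$ consider the problem
\begin{equation}\tag{$P_\tau$}\label{Ptau}
\diver\Big(\frac{\nabla u}W\Big)=h(x,u)\Big(1-(1-\tau)\big(1-|\nabla u|^2\big)^+\Big)\ \text{ in }\Omega,\qquad u=\tau\varphi\ \text{ on }\partial\Omega .
\end{equation}
We must solve $(P_1)$. For every $\tau$, a solution $u\in C^{2,\alpha}(\Ob)$ of \eqref{Ptau} is a steep solution for the original function $H$. So Theorem \ref{height} bounds $|u|$. By \eqref{strong}, Theorem \ref{gradient} applies with boundary data $\tau\varphi$ and bounds $|\nabla u|$. Then (F2) provides $\beta\in(0,\alpha]$ and $C$, independent of $u$ and $\tau$, such that
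\begin{equation}\label{apriori}
\|u\|_{C^{1,\beta}(\Ob)}\le C .
\end{equation}

For $w\in C^{1,\beta}(\Ob)$, put $W_w=\sqrt{1+|\nabla w|^2}$. Let $\mathcal Tw$ be the solution $f$, given by (F1), of
\[
\frac{\Delta f}{W_w}-\frac{\nabla^2f(\nabla w,\nabla w)}{W_w^3}-\frac{h(x,w)\,\langle\nabla w,\nabla f\rangle}{\max\{1,|\nabla w|^2\}}=h(x,w)\big(1-|\nabla w|^2\big)^+,\qquad f=\varphi\ \text{ on }\partial\Omega .
\]
The coefficients and the right-hand side are locally Lipschitz functions of $(x,w,\nabla w)$. Hence $\mathcal T$ takes bounded subsets of $C^{1,\beta}(\Ob)$ to bounded subsets of $C^{2,\beta}(\Ob)$, and is compact on $C^{1,\beta}(\Ob)$. It is also continuous: if $w_k\to w$, every $C^2$ limit point of $\mathcal Tw_k$ solves the linear problem for $w$, and so equals $\mathcal Tw$.

Suppose $u=\tau\mathcal Tu$. Then $u\in C^{2,\beta}(\Ob)$, so for $w=u$ the coefficients and the right-hand side are Lipschitz, and (F1) gives $u\in C^{2,\alpha}(\Ob)$. Multiply the linear equation by $\tau$ and use $t/\max\{1,t\}=1-(1-t)^+$ with $t=|\nabla u|^2$. This shows that $u$ solves \eqref{Ptau}, so \eqref{apriori} holds. By (F3), $\mathcal T$ has a fixed point, which is a $C^{2,\alpha}(\Ob)$ solution of $(P_1)$.

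Finally, let $u_1$ and $u_2$ be two solutions. Integration by parts gives
\[
\int_\Omega\Big\langle\frac{\nabla u_1}{W_{u_1}}-\frac{\nabla u_2}{W_{u_2}},\,\nabla u_1-\nabla u_2\Big\rangle
=-\int_\Omega\big(h(x,u_1)-h(x,u_2)\big)(u_1-u_2)\le0 .
\]
By the strict convexity of $\xi\mapsto\sqrt{1+|\xi|^2}$, the integrand on the left is positive wherever $\nabla u_1\ne\nabla u_2$. So the gradients agree, and the boundary condition gives $u_1=u_2$.
\end{proof}

\end{document}
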